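# Exponential instability and splitting of solitary water waves carrying point vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le constructed small solitary capillary-gravity waves carrying a vortex dipole and showed that they are orbitally unstable, assuming local well-posedness. We prove that they are exponentially unstable, compute the growth rate, and describe the nonlinear outcome, with no such assumption. Let $\varepsilon$ be the vortex strength. An arbitrarily small backward displacement of the upper vortex splits the wave into two one-vortex waves, which move in opposite directions to a distance of order $\varepsilon^{-1}$. A forward displacement makes the vortices dive and circle each other. The instability theorem extends to any number of vortices, without symmetry, and its escape radius is independent of $\varepsilon$.

## 1. Introduction

### 1.1 The equations

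Identify $\mathbb R^2$ with $\mathbb C\ni\zeta=x+iy$, and regard $\mathbb C^N$ as a real vector space. Water occupies $\{y<\eta(t,x)\}$, with gravity $g>0$ and surface tension $b>0$. It contains vortices at $z_j=x_j-ih_j$ with circulations $\varepsilon\kappa_j$, $1\le j\le N$. The $\kappa_j\ne0$ are fixed and $\varepsilon>0$ is small. The case $\varepsilon<0$ follows by reflection. Put
$$\Gamma+i\Theta=\sum_j\frac{\kappa_j}{2\pi}\log\frac{\zeta-z_j}{\zeta-\bar z_j},\qquad W=W_1+iW_2=\nabla\Theta,$$
$$\overline{K_j(z)}=\frac1{2\pi i}\Big(\sum_{k\ne j}\frac{\kappa_k}{z_j-z_k}-\sum_k\frac{\kappa_k}{z_j-\bar z_k}\Big).$$

The fluid velocity is $v=\nabla\Phi+\varepsilon W$, where $\Phi$ is harmonic with finite energy and surface trace $\varphi$. Write $u=(\eta,\varphi)$ and $\ell(u,z)=(\nabla\Phi(z_j))_j$. Let $G(\eta)$ be the Dirichlet–Neumann operator and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. On the surface $\nabla\Phi=(V,B)$, where
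$$B=\langle\eta_x\rangle^{-2}(G(\eta)\varphi+\eta_x\varphi_x),\qquad V=\varphi_x-B\eta_x .$$
As in [Le, VWW], the kinematic, Bernoulli and Helmholtz–Kirchhoff laws are
$$\begin{aligned}
\eta_t&=G(\eta)\varphi+\varepsilon\,\partial_x[\Gamma(x+i\eta)],\\
\varphi_t&=-g\eta+b\,\partial_x\frac{\eta_x}{\langle\eta_x\rangle}-\frac{\varphi_x^2}2+\frac{\langle\eta_x\rangle^2B^2}2-\varepsilon W_1\varphi_x-\frac{\varepsilon^2}2|W|^2-\varepsilon D_z\Theta[z_t],\\
z_t&=\varepsilon K(z)+\ell(u,z).
\end{aligned}\tag{1}$$
Here $W$ and $D_z\Theta$ are evaluated on the surface. With $\varphi$ taken modulo constants, let
$$X^j=\{(\eta,\varphi):\ \eta\in H^{1+3j/2},\ |D|^{1/2}\varphi\in H^{3j/2}\},\qquad j=0,1,2,$$
with norms $\|\cdot\|_j$. A *solution* has $u\in C(X^2)\cap C^1(X^1)$ and $z\in C^1$. We use the slow time $\tau=\varepsilon t$, and a prime denotes $d/d\tau$.

The ODE $Z'=K(Z)$ describes vortices under a rigid lid. Let $\mathbf 1=(1,\dots,1)$. We call $z^0$ an *equilibrium* if $K(z^0)=c\mathbf 1$ for some real $c$. It is *nondegenerate* if $\mathcal M=DK(z^0)$ has kernel $\mathbb R\mathbf 1$.

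### 1.2 Previous results

Shatah, Walsh and Zeng [SWZ] constructed solitary waves with one vortex. Varholm [V] treated several vortices on a vertical line in finite depth. Varholm, Wahlén and Walsh [VWW] proved conditional orbital stability of the one-vortex waves.

Le [Le] constructed the dipole waves. His main theorem says that, if (1) is locally well posed, some solutions starting arbitrarily close to such a wave leave a neighbourhood of its orbit in $H^{3+}\times(\dot H^{5/2+}\cap\dot H^{1/2})\times\mathbb R^4$. It gives no growth rate and no size for the neighbourhood. It also does not show that the vortex configuration changes appreciably.

Slease, Walsh and Zhong [SlWZ] recently proved conditional stability of fast one-vortex waves in finite depth. They list [VWW, Le] as the only earlier stability results for wave-borne vortices.

Wan [W] proved local well-posedness with surface tension in holomorphic coordinates. The long-time results [Su, W, SSW] concern vortex pairs that retreat from the surface or stay far from it. Shatah and Zeng [SZ] construct local unstable manifolds for quasilinear equations, including irrotational capillary waves, when an exponential dichotomy is given.

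### 1.3 New results

**Theorem A.** Let $z^0$ be a nondegenerate equilibrium.

**(a)** For small $\varepsilon$ there is a solitary wave $(u_*,z_*)$ of speed $\varepsilon c$ with $\|u_*\|_2+|z_*-z^0|=O(\varepsilon^2)$. Up to translation, it is the only one of this speed in a fixed neighbourhood of $(0,z^0)$ in $X^1\times\mathbb C^N$.

Suppose also that $\mathcal M$ has $n\ge1$ eigenvalues with positive real part. Let $6\sigma$ be the least of these real parts, and let $P$ be the spectral projection for these eigenvalues. Fix $\Lambda\ge2$, and use the frame of the wave and the time $\tau$. There are $\delta,C>0$, independent of $\varepsilon$, such that the following hold for small $\varepsilon$.

**(b) Spectrum.** Fix $\vartheta\in(0,6\sigma)$. For $\varepsilon$ small in terms of $\vartheta$, the spectrum of the linearization on $X^0\times\mathbb C^N$ in $\operatorname{Re}\lambda\ge\vartheta$ consists of exactly $n$ eigenvalues, counted with multiplicity. They converge to the unstable eigenvalues of $\mathcal M$, with error $O(\varepsilon^2)$ at simple ones.

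**(c) Escape.** Take any datum in the open cone
$$\mathcal C_\Lambda=\{(u,z):\ |z-z_*|+\varepsilon^{-2}\|u-u_*\|_2<\Lambda|P(z-z_*)|\}$$
with $s=|z-z_*|<\delta$. Its solution exists, with $\|u\|_2\le C\varepsilon^2$, up to a time $T\le C\log(1/s)$ at which
$$\operatorname{dist}(z(T),\,z_*+\mathbb R\mathbf 1)\ge\delta .$$

**(d) Solutions emanating from the wave.** For each $\omega$ in a fixed neighbourhood of $0$ in $\operatorname{ran}P$, there is a solution on $(-\infty,0]$ with $P(z(0)-z_*)=\omega$ and
$$|z-z_*|+\varepsilon^{-2}\|u-u_*\|_2\le C|\omega|e^{4\sigma\tau}.$$

**(e) Escape is generic.** Consider the tube
$$\|u\|_2<\|u_*\|_2+\Lambda\varepsilon^2,\qquad \operatorname{dist}(z,z_*+\mathbb R\mathbf 1)<\delta .$$
Except for data in a Lipschitz graph of codimension $n$, every solution starting in the tube leaves it in finite time.

Section 7 gives equilibria satisfying these hypotheses for every $N\ge2$. For $N\ge3$ they have no vertical axis of symmetry.

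Le's dipole is given by $0<\rho_0<a_0$, $\gamma_1>0$ and
$$\kappa=(\gamma_1,-\gamma_2),\qquad \gamma_2=\frac{a_0^3+\rho_0^3}{a_0^3-\rho_0^3}\gamma_1,\qquad z^0=\big(-i(a_0-\rho_0),\,-i(a_0+\rho_0)\big).\tag{2}$$
We show in §6 that exactly two rigid-lid motions $Z^\pm$ leave this equilibrium exponentially.

- Along $Z^+$ the vortices dive, circle each other once, and return asymptotically to their original relative position and depths.
- Along $Z^-$ they rise to depths $h_1^\infty,h_2^\infty>0$ and separate, with limiting velocities $-\gamma_1/(4\pi h_1^\infty)$ and $\gamma_2/(4\pi h_2^\infty)$.

The limiting depths are determined by
$$\gamma_2h_2^\infty-\gamma_1h_1^\infty=\gamma_2(a_0+\rho_0)-\gamma_1(a_0-\rho_0),$$
$$(h_1^\infty)^{\gamma_1^2}(h_2^\infty)^{\gamma_2^2}=(a_0-\rho_0)^{\gamma_1^2}(a_0+\rho_0)^{\gamma_2^2}(\rho_0/a_0)^{2\gamma_1\gamma_2}.$$

**Theorem B.** Theorem A applies to (2), with $c>0$ and $n=1$. In physical time the unstable eigenvalue is $\varepsilon\lambda_0+O(\varepsilon^3)$, where
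$$\lambda_0=\frac{(\gamma_1+\gamma_2)\sqrt{3(a_0^2+\rho_0^2)}}{8\pi a_0^3}.$$
Moreover, there are $\theta,C>0$ such that the following hold in the laboratory frame for small $\varepsilon$. Write $\tau_+=1+\max(\tau,0)$.

**(a) Splitting.** One of the solutions in Theorem A(d) exists for $-\infty<\tau\le\theta/\varepsilon$. On this interval $\|u\|_2\le C\varepsilon^2$ and
$$|\operatorname{Im}(z-Z^-)|\le C\varepsilon^2\tau_+,\qquad |\operatorname{Re}(z-Z^-)|\le C\varepsilon^2\tau_+^2 .$$
In particular, the vortices separate to a distance at least $1/(C\varepsilon)$ and stay uniformly below the surface. For $1\le\tau\le\theta/\varepsilon$,
$$\Big\|\eta-\varepsilon^2\sum_{j=1}^2\frac{\gamma_j^2}{4\pi^2}(g-b\partial_x^2)^{-1}\operatorname{Re}\frac1{(x-z_j)^2}\Big\|_{H^4}\le C\varepsilon^2(\tau^{-3}+\varepsilon\tau).\tag{3}$$
Each summand is the leading-order profile of a one-vortex solitary wave.

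**(b) Looping.** Another of these solutions satisfies $|z-Z^+|+\|u\|_2\le C_{T_0}\varepsilon^2$ on $(-\infty,T_0]$, for any fixed $T_0$ and $\varepsilon$ small in terms of $T_0$.

**(c) Both outcomes occur on open sets.** Take a datum in $\mathcal C_\Lambda$ with $s\le\varepsilon^7$. Shift time by a suitable
$$T=\frac{\log(1/s)}{\lambda_0+O(\varepsilon^2)}+O(1)$$
and space by $cT$. For $\tau\ge0$ the solution then satisfies (a) or (b), according to the half of the cone containing the datum. In particular, moving only the upper vortex backward by any $s\in(0,\varepsilon^7]$ gives (a). Moving it forward gives (b).

Le's waves, taken with Sobolev index $k\ge3$, coincide with ours by the uniqueness in Theorem A(a). Theorem A(c) allows $u(0)=u_*$, so it implies his instability theorem without its hypothesis. In view of [W], removing that hypothesis is the smaller part of the improvement. The main new points are the unstable spectrum, generic escape by a distance independent of $\varepsilon$, the splitting, and arbitrary $N$. We make no claim for large $\varepsilon$, or about the split wave after physical time $\theta\varepsilon^{-2}$.

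Our proofs do not use the spectral analysis of [Le]. In its December 2018 version, the vortex energy $\Gamma^*$ has the opposite sign to the renormalized kinetic energy $H/4\pi$ of §6. Reversing this sign gives the vortex Hessian two negative eigenvalues, so we avoid arguments that require Morse index one.

The main difficulty is that the instability has rate $\varepsilon$, while the vortices also perturb the quasilinear surface equations at order $\varepsilon$. We construct a surface energy that grows only at rate $\varepsilon^2$, and a corrector that reduces the forcing to order $\varepsilon^4$.

Several tools are borrowed: Alinhac's good unknown, as used in [La]; state-dependent norms and quasilinearization, in the spirit of Kato [Ka] and of [SZ]; Yosida regularization; and invariant cones, as in [BJ]. The integrability of two vortices in a half-plane is classical; see [KW].

## 2. Structure of the equations

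Fix $d\in(0,1)$ and let
$$\mathcal Z_d=\{z:\ d<h_j<1/d,\ \ |z_j-z_k|>d\text{ for }j\ne k\}.$$
Horizontal separations are unbounded in this set. We call a map *regular* if it is smooth, and it and each of its derivatives are bounded uniformly in $z\in\mathcal Z_d$ and small $\varepsilon$. The variable $u$ ranges over a fixed small ball of the space indicated.

For $w=(w_1,w_2)$ set
$$Aw=(|D|w_2,\,-(g-b\partial_x^2)w_1),\qquad \|w\|_0^2=\int gw_1^2+b(\partial_xw_1)^2+w_2|D|w_2\,dx .$$
Then $A$ is skew-adjoint on $X^0$ with domain $X^1$, and we take $\|w\|_j=\|(1-A)^jw\|_0$. For $j=0,1$, $A$ is an isomorphism from $X^{j+1}$ onto
$$Y^j=(H^{1+3j/2}\cap\dot H^{-1/2})\times H^{1/2+3j/2}\hookrightarrow X^j .$$

In a frame moving with speed $\varepsilon c$, for any fixed real $c$, system (1) reads
$$u_t=F(u,z)=Au+F_0(u)+\varepsilon F_1(u,z)+\varepsilon^2F_2(u,z),\qquad z_t=\varepsilon(K-c\mathbf 1)+\ell .$$
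Here $F_0$ is the irrotational nonlinearity, which vanishes quadratically at $0$, and
$$F_1=\big(c\eta_x+\partial_x[\Gamma(x+i\eta)],\ (c-W_1)\varphi_x-D_z\Theta[\ell]\big),\qquad F_2=\big(0,\,-\tfrac12|W|^2-D_z\Theta[K]\big).$$
Since $\Gamma=0$ on $y=0$, we have $F_1(0,z)=0$.

We use the standard shape derivative formula [La, Chapter 3]:
$$D_u[G(\eta)\varphi]w=G(\eta)\chi-\partial_x(Vw_1),\qquad \chi=w_2-Bw_1.\tag{4}$$

**Lemma 1.** Let $j\in\{0,1\}$.

1. $G$ is regular from $H^{5/2}$ to the symmetric operators $\dot H^{1/2}\to\dot H^{-1/2}$. The maps $G(\eta)\varphi,V,B$ are regular from $X^{j+1}$ to $H^{1+3j/2}$.
2. $\ell$ is regular on $X^1$ and linear in $\varphi$. The derivative $D_u\ell$ is regular from $X^1$ to $\mathcal L(X^0,\mathbb C^N)$. At $u=0$ it equals
$$\ell_0(z)w=\Big(\frac1\pi\int\frac{|D|w_2}{x-\bar z_k}\,dx\Big)_k.\tag{5}$$
3. $F_0,F_1,F_2$ are regular from $X^{j+1}$ to $Y^j$.

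*Proof.* Put $s=5/2+3j/2$, and flatten the domain using $(x,y)\mapsto(x,y+e^{y\langle D\rangle}\eta)$. The transformed potential solves $\operatorname{div}((1+E)\nabla\phi)=0$. The matrix $E$ is analytic in $\eta$ and small in the algebra $H^{s-1/2}(\mathbb R^2_-)$. By elliptic regularity, $\Pi=\nabla\Delta_{\rm Dir}^{-1}\operatorname{div}$ is bounded on $L^2$ and on $H^{s-1}$. Hence
$$\nabla\phi=(1+\Pi E)^{-1}\nabla e^{y|D|}\varphi$$
is a convergent Neumann series in both spaces. The Dirichlet form and the trace theorem give part 1. By density, (4) then holds in $\dot H^{-1/2}$ for $u,w\in X^1$.

The functions $(x+i\eta-z_k)^{-1}$ and $(x+i\eta-\bar z_k)^{-1}$ are regular with values in $H^s$, by geometric series. Cauchy's formula gives
$$\overline{\ell_k}=\frac i{2\pi}\int\frac{\varphi_x-iG(\eta)\varphi}{x+i\eta-z_k}\,dx .$$
Differentiate using (4). For $w\in X^0$, the terms $\partial_xw_2$, $G\chi$ and $\partial_x(Vw_1)$ lie in $\dot H^{-1/2}$, while the kernel lies in $H^1$. The term where the kernel is differentiated is bounded by $C\|w_1\|_{L^2}$. Formula (5) is the Neumann representation in the half-plane. This proves part 2.

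On the surface, $W$ and $D_z\Theta$ are linear combinations of the above kernels and their conjugates. Also
$$\Gamma(x+i\eta)=-\eta\int_0^1W_1(x+i\varsigma\eta)\,d\varsigma .$$
Part 3 follows from the algebra property. ∎

### 2.1 The surface energy

**Lemma 2.** There is a quadratic form $Q=Q_{u,z}$ on $X^0$, regular in $(u,z)\in X^1\times\mathcal Z_d$, such that
$$Q=\|\cdot\|_0^2+O(\varepsilon+\|u\|_1),\qquad D_zQ=O(\varepsilon),$$
and whose bilinear form satisfies
$$|Q(w,D_uFw)|\le C\varepsilon(\varepsilon+\|u\|_1)\|w\|_0^2\qquad(w\in X^1).$$

*Proof.* Put $U=V+\varepsilon(W_1-c)$ and
$$m=-UB_x+\varepsilon B\,\partial_x[W_1(x+i\eta)]-\varepsilon\varphi_x\partial_yW_1-\varepsilon\,\partial_y\big(\tfrac\varepsilon2|W|^2+D_z\Theta[\varepsilon K+\ell]\big).$$
This is regular with values in $L^2$. Define
$$Q(w)=\int(g-m)w_1^2+b\langle\eta_x\rangle^{-3}(\partial_xw_1)^2+\chi\,G(\eta)\chi+2Uw_1\chi_x\,dx .$$
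Since $Bw_1$ and $Uw_1$ lie in $H^1$, Lemma 1 gives the regularity and the first expansion. The variable $z$ enters only with a factor $\varepsilon$, which gives the second.

Set
$$I_1=G(\eta)\chi-\partial_x(Uw_1),\qquad I_2=(g-m)w_1-b\,\partial_x(\langle\eta_x\rangle^{-3}\partial_xw_1)+U\chi_x .$$
Then $Q(w,\tilde w)=\int I_2\tilde w_1+I_1\tilde\chi\,dx$, where $\tilde\chi=\tilde w_2-B\tilde w_1$.

Take $\tilde w=D_uFw$. By (4), the derivative of $-\frac12\varphi_x^2+\frac12\langle\eta_x\rangle^2B^2$ in the direction $w$ is
$$-V\partial_xw_2+BV\partial_xw_1+B\big(G\chi-\partial_x(Vw_1)\big).$$
Using $\Gamma_y=-W_1$ and $w_2=\chi+Bw_1$, we obtain
$$\tilde w_1=I_1,\qquad \tilde\chi=-I_2-\varepsilon D_z\Theta[D_u\ell\,w].$$
Both $I_1$ and $I_2$ lie in $L^2$. The products $I_1I_2$ cancel, leaving
$$Q(w,D_uFw)=-\varepsilon\int I_1\,D_z\Theta[D_u\ell\,w]\,dx .$$

The last integral is a bounded quadratic form on $X^0$ that depends regularly on $(u,\varepsilon)$. It therefore suffices to show that it vanishes at $u=0$, $\varepsilon=0$. There $I_1=|D|w_2$, and on $y=0$,
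$$\nabla_{z_j}\Theta=\frac{-i\kappa_j}{\pi(x-\bar z_j)}.\tag{6}$$
By (5), $\int I_1\nabla_{z_j}\Theta\,dx=-i\kappa_j(\ell_0w)_j$. This vector is perpendicular to $(\ell_0w)_j$, so the integral vanishes. ∎

### 2.2 The corrector

Write $F_2(0,z)=(0,f(z))$.

**Lemma 3.** We have
$$f=\sum_j\operatorname{Re}\Big[\frac{\kappa_j^2}{4\pi^2(x-z_j)^2}+\frac{2\kappa_j\operatorname{Im}K_j}{\pi(x-z_j)}\Big].\tag{7}$$
Moreover, $f=\partial_xf^\sharp$, where $f^\sharp$ is regular from $\mathcal Z_d$ to every $H^s$.

*Proof.* On $y=0$ the field $W$ is real. So $f=-\frac12\overline W^2-D_z\Theta[K]$ is a real rational function of $x$ that vanishes at infinity. Near $z_j$,
$$\overline W=\frac{\kappa_j}{2\pi i(\zeta-z_j)}+\overline{K_j}+O(\zeta-z_j).$$
With (6), the principal part of $f$ at $z_j$ is
$$\frac{\kappa_j^2}{8\pi^2(\zeta-z_j)^2}+\frac{i\kappa_j(\overline{K_j}-K_j)}{2\pi(\zeta-z_j)}.$$
This proves (7).

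Next, $\kappa_j\operatorname{Im}K_j=\sum_{k\ne j}a_{jk}$, where
$$a_{jk}=\frac{\kappa_j\kappa_k}{2\pi}(x_j-x_k)\big(|z_j-z_k|^{-2}-|z_j-\bar z_k|^{-2}\big)=-a_{kj}.\tag{8}$$
We may therefore take
$$f^\sharp=-\sum_j\frac{\kappa_j^2}{4\pi^2}\operatorname{Re}\frac1{x-z_j}+\frac2\pi\sum_{j<k}a_{jk}\log\frac{|x-z_j|}{|x-z_k|}.$$
Integration along the segment $[z_k,z_j]$ shows that the logarithm is $O(|z_j-z_k|)$ in $H^s$. Its $z$-derivatives are $O(1)$ in $H^s$. The coefficient $a_{jk}$ and all its derivatives are $O(|z_j-z_k|^{-1})$. Hence $f^\sharp$ is regular. ∎

Define
$$\eta_2=(g-b\partial_x^2)^{-1}f,\qquad \varphi_3=|D|^{-1}\big(D_z\eta_2[K]+\partial_x(W_1|_{y=0}\,\eta_2)\big),\qquad u^a(z)=(\varepsilon^2\eta_2,\varepsilon^3\varphi_3).$$
By Lemma 3, $|D|^{-1}$ acts here on an $x$-derivative. Thus $\eta_2$ and $\varphi_3$ are regular with values in every $H^s$.

Substitute
$$u=u^a(z)+\varepsilon^2r .$$
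We claim that the equations become
$$\begin{aligned}
r_t&=\mathcal F(r,z)=Ar+\varepsilon A_1(z)r+\varepsilon^2\mathcal R(r,z),\\
z'&=\mathcal K(r,z)=K(z)-c\mathbf 1+\varepsilon\ell_0(z)r+\varepsilon^2\mathcal S(r,z).
\end{aligned}\tag{9}$$
Here $A_1=D_uF_1(0,z)$. On any fixed ball, $\mathcal R:X^{j+1}\to X^j$ ($j=0,1$) and $\mathcal S:X^1\to\mathbb C^N$ are regular for small $\varepsilon$.

To verify this, Taylor expand $\varepsilon^2\mathcal F=F-D_zu^a[\varepsilon(K-c\mathbf 1)+\ell]$ in $\varepsilon$. The $r$-independent term of order $\varepsilon^2$ is $A(\eta_2,0)+(0,f)=0$. The $r$-independent term of order $\varepsilon^3$ has second component zero and first component
$$|D|\varphi_3+\partial_x((c-W_1)\eta_2)-D_z\eta_2[K-c\mathbf 1].$$
This vanishes because $D_z\eta_2[\mathbf 1]=-\partial_x\eta_2$. The equation for $z$ follows from $\ell_0(\eta_2,0)=0$.

Let $\mathcal A=D_r\mathcal F=D_uF-D_zu^a[D_u\ell\,\cdot\,]$. The last term is $O(\varepsilon^2)$ in $\mathcal L(X^0)$. For $r$ in a fixed ball of $X^1$, Lemma 2 gives
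$$\|\mathcal A-A\|_{X^1\to X^0}\le C\varepsilon,\qquad |Q(w,\mathcal Aw)|\le C\varepsilon^2\|w\|_0^2.\tag{10}$$
We write $|w|_Q=Q(w)^{1/2}=(1+O(\varepsilon))\|w\|_0$.

## 3. The Cauchy problem, uniformly in $\varepsilon$

Introduce the unknown $p=r-\mathcal F(r,z)$. It equals $(1-A)r$ plus $\varepsilon$ times a regular map. By the contraction principle, on any fixed ball and for small $\varepsilon$, there is a regular inverse $p\mapsto r(p,z)$ from $X^j$ to $X^{j+1}$, $j=0,1$.

Differentiating $p$ in time and using $\mathcal F=r-p$ gives
$$p_t=\mathcal Ap+\varepsilon^2\mathcal N,\qquad z'=\mathcal K,\qquad\text{where }\ \varepsilon^2\mathcal N=\mathcal F-\mathcal Ar-\varepsilon D_z\mathcal F[\mathcal K].\tag{11}$$
Conversely, (11) implies $(1-\mathcal A)(r_t-\mathcal F)=0$, and hence (9).

The coefficients $\mathcal A\in\mathcal L(X^1,X^0)$, $Q$, $\mathcal N\in X^0$ and $\mathcal K$ are regular functions of $(p,z)\in X^0\times\mathcal Z_d$. Moreover,
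$$D_p\mathcal A,\ D_pQ=O(\varepsilon^2),\qquad D_z\mathcal A,\ D_zQ=O(\varepsilon).\tag{12}$$

We regard $p_t$ as the function of the state $(r,z)\in X^2\times\mathcal Z_d$ given by (11). It equals $A(1-A)r$ plus $\varepsilon$ times a regular map. Let $\Delta$ denote the difference of two states whose vortex positions are joined by a segment in $\mathcal Z_d$. On bounded sets of $X^2$ we then have
$$\begin{aligned}
\|r\|_2+\varepsilon&\asymp\|p\|_0+\|p_t\|_0+\varepsilon,\\
\|\Delta r\|_1+\varepsilon|\Delta z|&\asymp\|\Delta p\|_0+\varepsilon|\Delta z|,\\
\|\Delta r\|_2+\varepsilon|\Delta z|&\asymp\|\Delta p\|_0+\|\Delta p_t\|_0+\varepsilon|\Delta z|.
\end{aligned}\tag{13}$$

**Proposition 4.** Fix $d$ and $R\ge1$, and let $\varepsilon$ be small. Every datum in $\mathcal D=\{\|r\|_2<R,\ z\in\mathcal Z_d\}$ has a unique solution, which continues until it leaves $\mathcal D$. In $\mathcal D$,
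$$|p|_Q'\le C\varepsilon,\qquad |p_t|_Q'\le C\varepsilon(|p_t|_Q+|z'|).\tag{14}$$
If $(\tilde r,\tilde z)$ is a second solution in $\mathcal D$ with $[z,\tilde z]\subset\mathcal Z_d$, then
$$|\Delta p|_Q'\le C\varepsilon|\Delta p|_Q+C(\varepsilon+\|\tilde r\|_2)|\Delta z|.\tag{15}$$
Here $Q$ is evaluated along the first solution, and derivatives of norms are upper right Dini derivatives. A locally uniform limit in $X^1\times\mathbb C^N$ of solutions $(r,z)$ in $\mathcal D$ is again a solution.

*Proof.* Define the coefficients for $\|p\|_0<10R$ and $z\in\mathcal Z_{d/2}$.

*Regularization.* For $0<\nu\le1$ we have $\|\nu(1-\nu A)^{-1}\|_{X^0\to X^1}\le1$. By (10) and a Neumann series, $J=(1-\nu\mathcal A)^{-1}:X^0\to X^1$ exists, and $\|J\|_{X^0\to X^0}\le2$. Consider the smooth ODE in $X^0\times\mathbb C^N$
$$\varepsilon p'=\mathcal AJp+\varepsilon^2\mathcal N,\qquad z'=\mathcal K,$$
and write $p_t=\varepsilon p'$ for its solutions too. Since $w=Jw-\nu\mathcal AJw$, (10) gives
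$$Q(w,\mathcal AJw)=Q(Jw,\mathcal AJw)-\nu|\mathcal AJw|_Q^2\le C\varepsilon^2\|w\|_0^2 .$$

Suppose that $\|p\|_0,\|p_t\|_0\le3R$. Then $\|Jp\|_1\le C\|(1-\mathcal A)Jp\|_0\le C$. By (12),
$$\|\mathcal A'\|+\|Q'\|+\varepsilon^2\|\mathcal N'\|_0\le C\varepsilon(\|p_t\|_0+|z'|).$$
The identity $\mathcal AJ=(J-1)/\nu$ gives $(\mathcal AJ)'=J\mathcal A'J$, so
$$(p_t)'=\varepsilon^{-1}\mathcal AJp_t+J\mathcal A'Jp+\varepsilon^2\mathcal N'.$$
Differentiating $Q(p)$ and $Q(p_t)$ now proves (14) for the regularized problem.

At the initial time $\mathcal AJp=J\mathcal Ap\to\mathcal Ap$ in $X^0$ as $\nu\to0$. Thus $\|p\|_0,\|p_t\|_0\le2R$ initially, for small $\nu$. By (14), the assumed bounds persist for a time $\tau_1>0$ independent of $\nu$ and of the datum. After decreasing $\tau_1$, $z$ stays in a ball contained in $\mathcal Z_{d/2}$.

*Differences.* For two regularized solutions with parameters $\nu,\tilde\nu$, put $w=Jp-\tilde J\tilde p$. Then $\|w\|_1\le C$ and $\|w-\Delta p\|_0\le C(\nu+\tilde\nu)$. Also
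$$\varepsilon\Delta p'=\mathcal Aw+(\Delta\mathcal A)\tilde J\tilde p+\varepsilon^2\Delta\mathcal N .$$
By (10) and (12),
$$(|\Delta p|_Q^2)'\le C\varepsilon|\Delta p|_Q^2+C(\varepsilon+\|\tilde J\tilde p\|_1)|\Delta p|_Q|\Delta z|+C(\nu+\tilde\nu)/\varepsilon .$$
Since $|\Delta z'|\le C(\|\Delta p\|_0+|\Delta z|)$, Gronwall's inequality shows that $(p,z)$ converges uniformly in $X^0\times\mathbb C^N$ as $\nu\to0$. At each time, $Jp$ converges weakly in $X^1$. The limit therefore solves (11), with $p$ Lipschitz in $X^0$ and $\|p\|_1\le7R$.

The same calculation with $\nu=\tilde\nu=0$ applies to any two solutions that are Lipschitz in $X^0$ and obey this bound in $X^1$. It gives (15) and uniqueness in that class.

*Continuity.* The function $p_t$ is weakly continuous in $X^0$. By weak lower semicontinuity,
$$|p_t|_Q(\tau)\le e^{C\varepsilon\tau}|p_t|_Q(0)+C\varepsilon\int_0^\tau e^{C\varepsilon(\tau-\varsigma)}|z'(\varsigma)|\,d\varsigma .$$
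Hence $p_t$ is strongly right-continuous at $0$. By uniqueness we may restart at any time, which also gives (14). Because (10) is two-sided, the argument applies backward in time as well. Thus $p_t\in C(X^0)$.

Now $(1-\mathcal A)p=p-p_t+\varepsilon^2\mathcal N$ shows that $p\in C(X^1)$. So $r\in C(X^2)\cap C^1(X^1)$. The uniform time $\tau_1$ gives continuation. Finally, a limit as in the statement solves (11) and lies in the uniqueness class above, so it is a solution. ∎

## 4. Solitary waves: proof of Theorem A(a)

Let $F^{\rm st}$ be $F$ with $D_z\Theta[\varepsilon K+\ell]$ replaced by $D_z\Theta[\varepsilon c\mathbf 1]=-\varepsilon cW_1$. A solitary wave of speed $\varepsilon c$ is exactly a solution of
$$F^{\rm st}=0,\qquad \varepsilon(K-c\mathbf 1)+\ell=0 .$$

Since $A:X^{j+1}\to Y^j$ is invertible, the implicit function theorem solves $F^{\rm st}=0$ by a smooth function $u(z,\varepsilon)\in X^2$. This solution is locally unique in $X^1$ and is $O(\varepsilon^2)$. The first component of the equation then gives $\varphi=O(\varepsilon^3)$. It remains to solve $\Xi=0$, where
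$$\Xi(z,\varepsilon)=K(z)-c\mathbf 1+\varepsilon^{-1}\ell(u(z,\varepsilon),z)=K(z)-c\mathbf 1+O(\varepsilon^2)$$
is smooth.

We claim that
$$\sum_j\kappa_j\operatorname{Im}\Xi_j=0.\tag{16}$$
This is Blasius' force computation. Integrate the meromorphic function $(\bar v-\varepsilon c)^2-\varepsilon^2c^2$ around the part of the fluid inside a large disc. The residues contribute $2\varepsilon^2\sum_j\kappa_j\overline{\Xi_j}$. Since $v\in L^2$ near infinity, the arc integral tends to zero along a sequence of radii.

On the surface, $F^{\rm st}=0$ says that $(\bar v-\varepsilon c)\,d\zeta$ is real and that
$$|v-\varepsilon c|^2=\varepsilon^2c^2-2g\eta+2b\,\partial_x(\eta_x/\langle\eta_x\rangle).$$
Thus $(\bar v-\varepsilon c)^2d\zeta=|v-\varepsilon c|^2d\bar\zeta$. Up to sign, the imaginary part of the surface integral is
$$\int(|v-\varepsilon c|^2+\varepsilon^2c^2)\eta_x\,dx=\Big[2\varepsilon^2c^2\eta-g\eta^2-\frac{2b}{\langle\eta_x\rangle}\Big]_{-\infty}^{\infty}=0 .$$
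This proves (16).

Fix $x_1=x_1^0$. Then $\Xi$ maps a space of dimension $2N-1$ into the hyperplane (16), which has the same dimension. Its derivative at $(z^0,0)$ is injective by nondegeneracy. The implicit function theorem gives a locally unique zero $z_*=z^0+O(\varepsilon^2)$. ∎

The equation $F(u_*,z_*)=0$ gives $Au_*+\varepsilon^2(0,f)=O(\varepsilon^3)$ in $Y^1$. Therefore $r_*=\varepsilon^{-2}(u_*-u^a(z_*))$ satisfies
$$\|r_*\|_2\le C\varepsilon.\tag{17}$$
For $N=1$, (7) and (17) identify the one-vortex profile used in (3).

## 5. Instability: proof of Theorem A(b)–(e)

### 5.1 The spectrum

Linearize (9) at $(r_*,z_*)$ in the time $\tau$. The resulting operator $\mathcal L$ is boundedly conjugate to the linearization in $(u,z)$. By (17) and Lemma 1, its blocks on $X^0\times\mathbb C^N$ satisfy
$$\mathcal L_{11}=\varepsilon^{-1}\mathcal A,\qquad \|\mathcal L_{12}\|+\|\mathcal L_{21}\|\le C\varepsilon,\qquad \mathcal L_{22}=\mathcal M+O(\varepsilon^2).$$
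The operator $1-\mathcal A$ is onto. After complexification, (10) and the Lumer–Phillips theorem give
$$\|(\lambda-\mathcal L_{11})^{-1}\|\le\frac{2}{\operatorname{Re}\lambda-C\varepsilon}\qquad(\operatorname{Re}\lambda>C\varepsilon).$$

Thus $\mathcal L$ is a bounded $O(\varepsilon)$ perturbation of $\operatorname{diag}(\mathcal L_{11},\mathcal M)$. The resolvent of the latter is uniformly bounded in $\operatorname{Re}\lambda\ge\vartheta$, outside any fixed small discs around the eigenvalues of $\mathcal M$. A Neumann series and Riesz projections give the count and the convergence.

At an eigenvalue $\lambda$ in this half-plane, the Schur complement
$$\lambda-\mathcal L_{22}-\mathcal L_{21}(\lambda-\mathcal L_{11})^{-1}\mathcal L_{12}=\lambda-\mathcal M+O(\varepsilon^2)$$
is singular. So simple eigenvalues move by $O(\varepsilon^2)$. This proves (b).

### 5.2 An invariant cone

Choose Euclidean norms $|\cdot|_+$ on $\operatorname{ran}P$ and $|\cdot|_\circ$ on $\ker P$ such that
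$$(\mathcal My,y)_+\ge5\sigma|y|_+^2,\qquad(\mathcal My,y)_\circ\le\sigma|y|_\circ^2$$
on the respective spaces. Scale them so that $|Py|_+\le|y|$ for all $y$, and so that $|(1-P)y|_\circ\le\frac12|Py|_+$ whenever $|y|\le\Lambda|Py|$. Note that $P\mathbf 1=0$.

Fix $d$ with $z^0\in\mathcal Z_{2d}$. Choose $R\ge1$, independent of $\varepsilon$, so that $\|u\|_2\le\|u_*\|_2+\Lambda\varepsilon^2$ implies $\|r\|_2<R$. For small $\delta_0$ let
$$\mathcal U=\{\|r\|_2<R,\ \operatorname{dist}(z,z^0+\mathbb R\mathbf 1)<\delta_0\}\subset\mathcal D .$$
This set is convex, and $DK=\mathcal M+O(\delta_0)$ on it by translation invariance.

For two solutions in $\mathcal U$, put
$$\alpha=|P\Delta z|_+,\qquad \beta=|(1-P)\Delta z|_\circ+\sqrt\varepsilon\,|\Delta p|_Q .$$
By (9) and (13),
$$\Delta z'=\mathcal M\Delta z+O\big((\delta_0+\varepsilon)|\Delta z|+\varepsilon|\Delta p|_Q\big).$$
Combining this with (15), all error terms in $\alpha'$ and $\beta'$ are at most $C(\delta_0+\sqrt\varepsilon)(\alpha+\beta)$. For small $\delta_0$ and $\varepsilon$ we obtain
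$$\alpha'\ge5\sigma\alpha-\tfrac\sigma2(\alpha+\beta),\qquad \beta'\le\sigma\beta+\tfrac\sigma2(\alpha+\beta).$$
In particular $(\alpha-\beta)'\ge2\sigma(\alpha-\beta)$. While both solutions remain in $\mathcal U$, this has two consequences.

- **(C1)** If $\alpha>\beta$ at some time, then $\alpha>\beta$ and $\alpha'\ge4\sigma\alpha$ at all later times.
- **(C2)** If $\alpha=0$ at some time, then $\alpha\le\beta$ and $\beta'\le2\sigma\beta$ at all earlier times.

**Proof of (e).** For $\delta\le\delta_0/2$ the tube lies in $\mathcal U$, so no solution breaks down inside it. If two solutions stay in the tube forever, then $\alpha$ is bounded. By (C1), $\alpha(0)\le\beta(0)$. Since $\|\Delta p\|_0\le C(\varepsilon^{-2}\|\Delta u\|_1+|\Delta z|)$, their data satisfy
$$|P\Delta z|\le C\big(|(1-P)\Delta z|+\varepsilon^{-3/2}\|\Delta u\|_1\big).$$
Thus, on the set of such data, $Pz$ is a Lipschitz function of $(u,(1-P)z)$. ∎

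**Proof of (c).** Take the wave as the second solution, and write $\xi=z-z_*$. For a datum in $\mathcal C_\Lambda$,
$$\alpha(0)\asymp s,\qquad \|r(0)-r_*\|_2\le C\alpha(0),\qquad \beta(0)\le(\tfrac12+C\sqrt\varepsilon)\alpha(0).$$
So (C1) applies. In $\mathcal U$ we have $\alpha'\ge4\sigma\alpha$ and $|\xi|+|z'|\le C\alpha$.

Let $\mathcal E=|p-p_*|_Q+|p_t|_Q$. Since $p_t=0$ at the wave, (13) gives $\mathcal E(0)\le C\alpha(0)$. By (14), (15) and (17),
$$\mathcal E'\le C\varepsilon(\mathcal E+\alpha).$$
Integrate, using $C\varepsilon\le\sigma$ and $\alpha(\varsigma)\le e^{-4\sigma(\tau-\varsigma)}\alpha(\tau)$ for $\varsigma\le\tau$. With (13), this gives
$$|\xi|\le C\alpha,\qquad \|r-r_*\|_2\le C(e^{-3\sigma\tau}+\varepsilon)\,\alpha.\tag{18}$$

Choose $\delta$, independent of $\varepsilon$, so small that (17) and (18) keep the solution inside $\mathcal U$ while $\alpha\le3\delta$. By Proposition 4 it exists until $\alpha=3\delta$. It reaches $\alpha=\delta$ at a time
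$$T\le(4\sigma)^{-1}\log(\delta/\alpha(0)).$$
At that time $\operatorname{dist}(\xi,\mathbb R\mathbf 1)\ge|P\xi|_+=\delta$. ∎

Subtracting the steady equation in (9), and using (17), (18) and $z_*-z^0=O(\varepsilon^2)$, we also find
$$\xi'=K(z^0+\xi)-K(z^0)+O\big((\varepsilon e^{-3\sigma\tau}+\varepsilon^2)\alpha\big).\tag{19}$$

**Proof of (d).** Fix $T>0$. For $\omega_0\in\operatorname{ran}P$ with $|\omega_0|_+\le2\delta$, start from $(u_*,z_*+\omega_0)$. This datum lies in $\mathcal C_\Lambda$ unless $\omega_0=0$. Stop at time $T$, or earlier if $\alpha$ reaches $2\delta$, and record $P\xi$.

This defines a map of the closed ball to itself that is the identity on the boundary. It is continuous, by (15) and because $\alpha'>0$ when $\alpha=2\delta$. By Brouwer's theorem it is onto. After a time shift, each $\omega$ with $|\omega|_+\le\delta$ therefore has such a solution on $[-T,0]$ with $P\xi(0)=\omega$.

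Now compare any two solutions that start in the cone at times $-T$ and $-\tilde T\le-T$ and both have $P\xi(0)=\omega$. For this pair, (18) gives $\beta(-T)\le Ce^{-4\sigma T}$. By (C2),
$$\alpha\le\beta\le Ce^{-2\sigma T}\quad\text{on }[-T,0].\tag{20}$$
So these solutions converge locally uniformly in $X^1\times\mathbb C^N$ as $T\to\infty$. By Proposition 4 the limit is a solution on $(-\infty,0]$. The transient term in (18) disappears in the limit, leaving
$$|\xi|+\varepsilon^{-1}\|r-r_*\|_2\le C|\omega|e^{4\sigma\tau}.\tag{21}$$
Since $u=u^a(z)+\varepsilon^2r$, this proves (d). ∎

### 5.3 Comparison with the rigid lid

The unstable manifold theorem for ODEs gives a solution $Z=z^0+c\tau\mathbf 1+\xi^0$ of $Z'=K(Z)$ with $P\xi^0(0)=\omega$ and $|\xi^0|\le C|\omega|e^{4\sigma\tau}$ for $\tau\le0$.

Let $y=\xi-\xi^0$, where $\xi$ belongs to the solution just constructed. By (19) and (21),
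$$y'=\mathcal My+e,\qquad |e|\le C\delta|y|+C\varepsilon^2e^{4\sigma\tau},\qquad Py(0)=0 .$$
Variation of constants gives
$$y(\tau)=-\int_\tau^0e^{(\tau-\varsigma)\mathcal M}Pe(\varsigma)\,d\varsigma+\int_{-\infty}^\tau e^{(\tau-\varsigma)\mathcal M}(1-P)e(\varsigma)\,d\varsigma .$$
Since $\sigma<4\sigma<5\sigma$, both integral operators are bounded in the norm $\sup_{\tau\le0}e^{-4\sigma\tau}|\cdot|$. After decreasing $\delta$ we absorb the term $C\delta|y|$ and get $|y|\le C\varepsilon^2e^{4\sigma\tau}$. In the laboratory frame, therefore,
$$|z-Z|\le C\varepsilon^2,\qquad \|r\|_2\le C\varepsilon\qquad(\tau\le0).\tag{22}$$

## 6. The dipole: proof of Theorem B

### 6.1 The eigenvalue

Let $\kappa=(\gamma_1,-\gamma_2)$, and put
$$q=x_1-x_2,\qquad a=\frac{h_1+h_2}2,\qquad \rho=\frac{h_2-h_1}2,\qquad \Upsilon=\frac1{q^2+4\rho^2}-\frac1{q^2+4a^2}>0 .$$
The rigid-lid equations are
$$\begin{aligned}
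x_1'&=-\frac{\gamma_1}{4\pi h_1}+\frac{\gamma_2}\pi\Big(\frac\rho{q^2+4\rho^2}+\frac a{q^2+4a^2}\Big),&\qquad h_1'&=\frac{\gamma_2}{2\pi}q\Upsilon,\\
x_2'&=\frac{\gamma_2}{4\pi h_2}+\frac{\gamma_1}\pi\Big(\frac\rho{q^2+4\rho^2}-\frac a{q^2+4a^2}\Big),& h_2'&=\frac{\gamma_1}{2\pi}q\Upsilon .
\end{aligned}\tag{23}$$
Set $\mu=(\gamma_2-\gamma_1)a^3-(\gamma_1+\gamma_2)\rho^3$. Then $q'$ is even in $q$, and
$$q'\big|_{q=0}=\frac{\mu}{4\pi a\rho(a^2-\rho^2)},\qquad \mu'=\frac{3(\gamma_2^2-\gamma_1^2)(a^2+\rho^2)}{4\pi}\,q\Upsilon.\tag{24}$$
Hence the equilibria are exactly the points with $q=\mu=0$, which is condition (2). The formula for $x_2'$ shows that $c>0$.

The field $K$ is translation invariant and homogeneous of degree $-1$. So $\mathcal M\mathbf 1=0$ and $\mathcal Mz^0=-c\mathbf 1$. The differentials of $q$ and $\mu$ are coordinates on the quotient by $\operatorname{span}(\mathbf 1,z^0)$. By (24), the linearization on this quotient is $q'=k_1\mu$, $\mu'=k_2q$, with $k_1,k_2>0$ and
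$$k_1k_2=\frac{3(\gamma_2^2-\gamma_1^2)(a_0^2+\rho_0^2)}{64\pi^2a_0^3\rho_0^3}=\lambda_0^2 .$$
The last equality uses $\gamma_2-\gamma_1=(\gamma_1+\gamma_2)\rho_0^3/a_0^3$.

Thus $\mathcal M$ has eigenvalues $0,0,\pm\lambda_0$ and kernel $\mathbb R\mathbf 1$. Theorem A applies with $n=1$ and $6\sigma=\lambda_0$, and its part (b) gives the eigenvalue asymptotics.

The unstable eigenvector has $q\ne0$. Let $\omega^\pm\in\operatorname{ran}P$ have $|\omega^\pm|_+=\delta$ and $\pm q>0$. Define $Z^\pm$ from $\omega^\pm$ as in §5.3.

### 6.2 The two rigid-lid orbits

System (23) conserves $I=\gamma_2h_2-\gamma_1h_1$, which is positive at $z^0$. Fix this value of $I$ and use $(q,h)$ as coordinates, where $h=h_1>0$. Then
$$h'=\frac{H_q}{4\pi\gamma_1},\qquad q'=-\frac{H_h}{4\pi\gamma_1},\qquad H=\gamma_1^2\log h_1+\gamma_2^2\log h_2+\gamma_1\gamma_2\log\frac{q^2+4\rho^2}{q^2+4a^2}.$$

As $h$ increases, $a$ and $\mu$ increase and $\rho$ decreases. The function $\mu$ vanishes at $h_0=a_0-\rho_0$, and $\rho$ vanishes at $h_c=I/(\gamma_2-\gamma_1)>h_0$. By (24), $H(0,h)$

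- increases on $(0,h_0)$ to the value $H_*=H(0,h_0)$;
- decreases to $-\infty$ on $(h_0,h_c)$;
- increases from $-\infty$ to $+\infty$ on $(h_c,\infty)$.

Let $h_+>h_c$ solve $H(0,h_+)=H_*$. For fixed $h$, $H$ increases strictly with $|q|$ toward
$$H_\infty(h)=\gamma_1^2\log h_1+\gamma_2^2\log h_2 .$$
This function is increasing, and it equals $H_*$ at a unique $h_-\in(0,h_0)$.

It follows that the level set $\{H=H_*\}$ is $\{|q|=q_*(h),\ h_-<h\le h_+\}$. The function $q_*$ is continuous, vanishes exactly at $h_0$ and $h_+$, and tends to $\infty$ as $h\downarrow h_-$. The only rest point is $(0,h_0)$, and $h'$ has the sign of $q$.

Therefore $Z^+$ runs once around the loop over $[h_0,h_+]$. This loop encloses the collision point $(0,h_c)$, so $z_1-z_2=q+2i\rho$ makes one full turn.

Along $Z^-$ we have $h\downarrow h_-=h_1^\infty$ and $q\to-\infty$. Conservation of $I$ and $H$ gives the equations for $h_j^\infty$ in §1.3, and (23) gives the limiting velocities. Both orbits stay in $\mathcal Z_{2d}$ for some $d>0$.

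### 6.3 Long-time approximation

The next lemma holds for any $N$.

**Lemma 5.** Fix $d$ and $C_0$, and work in the laboratory frame. There are $\theta,C>0$ such that the following holds for small $\varepsilon$ if $\|r(0)\|_2\le C_0\varepsilon$. As long as $0\le\tau\le\theta/\varepsilon$ and $z\in\mathcal Z_d$, the solution exists and
$$\|r\|_2\le C\varepsilon(1+\tau)<1 .$$
On the same interval there is $\hat z=z+O(\varepsilon^2)$ with $\hat z'=K(\hat z)+O(\varepsilon^2)$.

*Proof.* Apply Proposition 4 with $c=0$ and $R=1$. By (14), $(|p|_Q+|p_t|_Q)'\le C\varepsilon$. The bound on $r$ follows from (13). For small $\theta$ it prevents $\|r\|_2$ from reaching $1$.

Since $\|u\|_2\le C\varepsilon^2$, we have $\ell=\ell_0u+O(\varepsilon^4)$, and $\eta_t=|D|\varphi+O(\varepsilon^3)$ in $L^2$. Put
$$\hat z_j=z_j-\frac1\pi\int\frac{\eta}{x-\bar z_j}\,dx .$$
By (5) and $z_t=O(\varepsilon)$, we get $\hat z_t=\varepsilon K(z)+O(\varepsilon^3)$. ∎

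**Proof of Theorem B(a) and (b).** Take the solutions from Theorem A(d) with $\omega=\omega^\pm$. For $\tau\le0$ the claims follow from (22). On any fixed interval $[0,T_0]$, Lemma 5 and Gronwall's inequality give $|z-Z^\pm|\le C_{T_0}\varepsilon^2$, which keeps $z$ in $\mathcal Z_d$. This proves (b).

For (a), choose $c_1>0$ and $T_1\ge\max(1,1/c_1)$ such that $|q|\ge4c_1\tau$ along $Z^-$ for $\tau\ge T_1$. Put
$$\mathsf x=|\operatorname{Re}(\hat z-Z^-)|,\qquad \mathsf h=|\operatorname{Im}(\hat z-Z^-)| .$$
Both are $O(\varepsilon^2)$ at $T_1$.

Suppose that $\mathsf x\le c_1\tau$ and $\mathsf h\le d/2$. Then $z\in\mathcal Z_d$, and $|q|\ge2c_1\tau$ on the segment $[\hat z,Z^-]$. For large $|q|$, the function $q\Upsilon$ and its depth derivatives are $O(|q|^{-3})$, and its $q$-derivative is $O(q^{-4})$. Hence (23) and Lemma 5 give
$$\mathsf h'\le C(\tau^{-3}\mathsf h+\tau^{-4}\mathsf x+\varepsilon^2),\qquad \mathsf x'\le C(\mathsf h+\tau^{-3}\mathsf x+\varepsilon^2).$$

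Let $\mathsf m(\tau)=\sup_{[T_1,\tau]}\mathsf h$. The second inequality gives $\mathsf x\le C\tau(\mathsf m+\varepsilon^2)$. Inserting this into the first gives
$$\mathsf m(\tau)\le C\varepsilon^2\tau+C\int_{T_1}^\tau\varsigma^{-3}\mathsf m(\varsigma)\,d\varsigma .$$
By Gronwall's inequality, $\mathsf h\le C\varepsilon^2\tau$ and $\mathsf x\le C\varepsilon^2\tau^2$. For $\tau\le\theta/\varepsilon$ these bounds strictly improve the supposed ones, so they hold on the whole interval.

Finally, $\|\eta-\varepsilon^2\eta_2(z)\|_{H^4}\le C\varepsilon^3(1+\tau)$ by Lemma 5, and $\operatorname{Im}K_j(z)=O(\tau^{-3})$. Formula (7) now gives (3). ∎

**Proof of Theorem B(c).** Let $T$ be the time at which $\alpha=\delta$ in the proof of Theorem A(c). Since $n=1$, the vector $P\xi$ keeps its sign, so $P\xi(T)=\omega^\pm$. By (19),
$$(\log\alpha)'=\lambda_0+O(\alpha+\varepsilon^2+\varepsilon e^{-3\sigma\tau}).$$
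Also $\int_0^T\alpha\,d\tau\le\delta/(4\sigma)$. Integrating gives the formula for $T$.

If $s\le\varepsilon^7$, that formula gives $e^{-2\sigma T}=e^{-\lambda_0T/3}\le C\varepsilon^2$. After the stated shifts, (17), (18), (20) and (22) yield
$$|z(0)-Z^\pm(0)|\le C\varepsilon^2,\qquad \|r(0)\|_2\le C\varepsilon .$$
These were the only facts used to prove (a) and (b) for $\tau\ge0$.

The displacement $\xi=(\pm s,0)$ has $q=\pm s$ and $\mu=0$. So $P\xi$ has $q$-coordinate $\pm s/2$. For a large enough fixed $\Lambda$, the datum $(u_*,z_*+\xi)$ lies in the corresponding half of $\mathcal C_\Lambda$. Since $c>0$, the minus sign is the backward displacement. ∎

## 7. Unstable equilibria for every $N$

We construct by induction nondegenerate unstable equilibria for which the rational function $\overline W-c$ has a simple zero $\zeta_0$ in the lower half-plane.

For $N=2$, take $(a_0,\rho_0,\gamma_1,\gamma_2)=(2,1,7,9)$. Then $c=13/(8\pi)$ and
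$$\pi\overline W=\frac{27}{\zeta^2+9}-\frac7{\zeta^2+1}.$$
The equation $\overline W=c$ becomes $13\zeta^4-30\zeta^2+405=0$. Its four roots are simple and lie off both axes. Two of them are in the lower half-plane.

For the inductive step, note that $\sum_j\kappa_j\operatorname{Im}K_j\equiv0$ by (8). We may therefore fix $x_1$ and omit the equation $\operatorname{Im}K_1=0$ from $K=c\mathbf 1$. Nondegeneracy means that the resulting square system has an invertible Jacobian.

Add a vortex at $\zeta_0$ with $\kappa_{N+1}=0$. The Jacobian is then block triangular. Its new diagonal block is $y\mapsto\overline{k\,y}$, where $k=\partial_\zeta\overline W(\zeta_0)\ne0$. This block has eigenvalues $\pm|k|$. The implicit function theorem gives a nondegenerate unstable equilibrium for all small $\kappa_{N+1}\ne0$.

Near the new vortex, the equilibrium condition gives
$$\overline W-c=\frac{\kappa_{N+1}}{2\pi i(\zeta-z_{N+1})}+(\zeta-z_{N+1})\,\psi(\zeta).$$
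Here $\psi$ is holomorphic in a fixed disc and depends continuously on $\kappa_{N+1}$, with $\psi(z_{N+1})\to k$ as $\kappa_{N+1}\to0$. Using $(\zeta-z_{N+1})\sqrt\psi$ as a local coordinate shows that there are two simple zeros near $z_{N+1}$. This completes the induction.

The third vortex lies off the vertical line through the first two, and the $|\kappa_j|$ can be chosen distinct. So for $N\ge3$ these configurations, and the solitary waves they generate, have no vertical axis of symmetry.
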